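\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{On the Classification of Rearranged Character Systems in $L_p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and $p\neq2$. We show that the character systems of two infinite compact abelian groups are equivalent in $L_p$ after a rearrangement if and only if each group is locally a quotient of the other. The same condition decides whether their convolution algebras $L_p$, or their algebras of $L_p$-Fourier multipliers, are isomorphic. In particular, trigonometric systems in different numbers of variables are not equivalent in any order. For metrizable groups of finite dimension we obtain a complete set of explicit invariants.
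\end{abstract}

\section{Introduction}

The characters of a compact abelian group form an orthonormal basis of $L_2$, so in that space they remember only their cardinality. In $L_p$ they remember more, and the Walsh and trigonometric systems have served as the test case. For $p\ne2$ and the Walsh-Paley order, Young \cite{Y} proved that these two systems are not equivalent. Wojtaszczyk \cite{Wt} found power type estimates and asked about arbitrary rearrangements, as did Pe{\l}czy\'nski \cite[Problem 5.3]{Pe}. Hinrichs and Wenzel \cite{HW} handled large classes of rearrangements and pointed to the equivalence problem for general compact abelian groups. The test case was completed by Wojciechowski \cite{Wc} for $p=1,\infty$ and by Sanders \cite{Sa} for the other $p\neq2$. Sanders' argument also separates the trigonometric system from the bounded Vilenkin systems. For $p=1$ one has Cohen's description of the homomorphisms of group algebras \cite{Co}, and quantitative results for groups of bounded exponent are in \cite{CzW,Sa}.

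For $1<p<\infty$, those proofs find an obstruction in finite subsystems. In general there is no such obstruction. For instance, $(k,l)\mapsto k+Nl$ with large $N$ carries any given finite part of the trigonometric system in two variables almost isometrically into the system in one variable. In this paper we solve the equivalence problem for all compact abelian groups and $1<p<\infty$.

Let $G$ and $H$ be compact abelian groups with normalized Haar measures. Their dual groups $\Gamma$ and $\Lambda$ are written additively, and $e_\gamma$ is the character $\gamma$ regarded as a function. For $A\subseteq\Gamma$ and $B\subseteq\Lambda$ we write $A\sim_pB$ if there are a bijection $\sigma:A\to B$ and a constant $c$ such that
\[
\frac1c\Big\|\sum_{\gamma\in A}a_\gamma e_\gamma\Big\|_p\le
\Big\|\sum_{\gamma\in A}a_\gamma e_{\sigma(\gamma)}\Big\|_p\le
c\Big\|\sum_{\gamma\in A}a_\gamma e_\gamma\Big\|_p
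\]
for all finitely supported complex families $(a_\gamma)$. We call $G$ a \emph{local quotient} of $H$ if there are an open neighborhood $V$ of $0$ in $H$ and a continuous open map $\phi:V\to G$ with $\phi(x+y)=\phi(x)+\phi(y)$ whenever $x,y,x+y\in V$. Our main result, contained in Theorems \ref{sub} and \ref{main}, reads as follows.

\begin{quote}\em
Let $G$ and $H$ be infinite, $1<p<\infty$ and $p\ne2$. Then $\Gamma\sim_pB$ for some $B\subseteq\Lambda$ if and only if $G$ is a local quotient of $H$. Moreover, $\Gamma\sim_p\Lambda$ if and only if each of $G$ and $H$ is a local quotient of the other.
\end{quote}

This also classifies the convolution algebras $L_p(G)$ and the algebras of Fourier multipliers on $L_p(G)$ up to algebra isomorphism. Isometric isomorphisms of these algebras are known to determine the group itself, see \cite{Str,Pa,GT}.

Section 2 expresses the notion of a local quotient in terms of the dual groups. In Section 3 we attach to a rearrangement a positive definite function on $\Gamma\times\Lambda$, which is a limiting form of the key functions of \cite{HW}. A one-sided $L_p$-estimate forces this function to be large on average. In Section 4 we extract from it a map $\Gamma\to\Lambda$ which is additive up to finitely many errors. This proves the necessity of our conditions. Section 5 constructs the equivalences and completes the classification. Section 6 works out the answer for tori, for the Walsh and Vilenkin systems, and for all metrizable groups of finite dimension. We refer to \cite{Ru} for the duality theory used throughout.

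\section{Local quotients}

The rank of an abelian group always means its torsion-free rank. For a subgroup $\Lambda_0$ of $\Lambda$, the annihilator $\Lambda_0^\perp\subseteq H$ is the dual group of $\Lambda/\Lambda_0$. A map into $\R^b$ is \emph{proper} if bounded sets have finite preimages. A proper homomorphism has finite kernel and discrete range, so its domain is finitely generated of rank at most $b$.

\begin{proposition}\label{local}
The group $G$ is a local quotient of $H$ if and only if the following holds.
\begin{itemize}
\item[\rm(Q)] There are finitely generated subgroups $\Gamma_0\subseteq\Gamma$ and $\Lambda_0\subseteq\Lambda$ such that $\rank\Gamma_0\le\rank\Lambda_0$ and $\Gamma/\Gamma_0$ is isomorphic to a subgroup of $\Lambda/\Lambda_0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\Lambda_0\subseteq\Lambda$ be any finitely generated subgroup, and let $b$ be its rank. As $\R^b$ is divisible, there is a homomorphism $h:\Lambda\to\R^b$ with $h(\Lambda_0)=\Z^b$. Define a continuous homomorphism $\rho:\R^b\times\Lambda_0^\perp\to H$ by
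\[ e_\lambda(\rho(t,z))=\exp(2\pi i\,t\cdot h(\lambda))\,e_\lambda(z). \]
Its range is the annihilator of the finite torsion subgroup of $\Lambda_0$, which is open in $H$. By the open mapping theorem $\rho$ is open. It is injective on $(-\frac12,\frac12)^b\times\Lambda_0^\perp$. Thus $H$ is locally isomorphic to $\R^b\times\Lambda_0^\perp$.

Suppose that (Q) holds and put $a=\rank\Gamma_0$. Then $G$ is likewise locally isomorphic to $\R^a\times\Gamma_0^\perp$. Since $a\le b$ and $\Gamma_0^\perp$ is a quotient of $\Lambda_0^\perp$, the group $G$ is a local quotient of $H$.

Conversely, let $\phi:V\to G$ be as in the definition. Choose a finitely generated $\Lambda_0$ with $\Lambda_0^\perp\subseteq V$, and then an open ball $W$ about $0$ with $\rho(W\times\Lambda_0^\perp)\subseteq V$. The formula
\[ \Phi(t,z)=n\,\phi(\rho(t/n,0))+\phi(z)\qquad(n\text{ large}) \]
extends $\phi\circ\rho$ from $W\times\Lambda_0^\perp$ to a continuous open homomorphism $\Phi:\R^b\times\Lambda_0^\perp\to G$. Write its dual as $(h_1,h_2):\Gamma\to\R^b\times\Lambda/\Lambda_0$ and let $\Gamma_0=\ker h_2$. Then $\Gamma/\Gamma_0$ embeds into $\Lambda/\Lambda_0$. Because $\Phi$ is open, the characters $e_\gamma$ with $\gamma\in\Gamma_0$ and $|h_1(\gamma)|\le R$ are equicontinuous. Being orthonormal, they are finite in number. So $h_1$ is proper on $\Gamma_0$, and (Q) follows.
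\end{proof}

We call $\tau:\Gamma\to\Lambda$ \emph{almost additive} if $\tau(\gamma+\eta)-\tau(\gamma)-\tau(\eta)$ takes only finitely many values.

\begin{lemma}\label{almost}
If there is an almost additive map $\tau:\Gamma\to\Lambda$ with finite fibers, then {\rm(Q)} holds.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be generated by the finitely many values just mentioned. Then $\tau$ induces a homomorphism $\Gamma\to\Lambda/\Lambda_0$, whose kernel we call $\Gamma_0$. Let $b=\rank\Lambda_0$. Composing $\tau:\Gamma_0\to\Lambda_0$ with the quotient by the torsion subgroup of $\Lambda_0$, we get a proper almost additive map $\tau_0:\Gamma_0\to\Z^b$. Since $\tau_0(2\gamma)-2\tau_0(\gamma)$ is bounded, the Hyers limit
\[ h(\gamma)=\lim_{n\to\infty}2^{-n}\tau_0(2^n\gamma) \]
exists and $h-\tau_0$ is bounded. Hence $h:\Gamma_0\to\R^b$ is proper. It is additive because $\tau_0$ is almost additive. So $\Gamma_0$ is finitely generated of rank at most $b$.
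\end{proof}

\section{The key function}

Let $\sigma:\Gamma\to\Lambda$ be injective, and let $T:L_2(G)\to L_2(H)$ be the isometry given by $Te_\gamma=e_{\sigma(\gamma)}$. Fix a translation invariant mean $M$ on $\ell_\infty(\Gamma)$. A subscript indicates the variable in which a mean is taken. The function we study is
\[
K(\eta,\xi)=M_\gamma\,\mathbf 1\{\sigma(\gamma+\eta)-\sigma(\gamma)=\xi\},\qquad(\eta,\xi)\in\Gamma\times\Lambda.
\]
If $\Gamma=\Z$ and $M$ is a cluster point of the Ces\`aro means, then $K$ is the corresponding limit of the Fourier transforms of $n^{-1}|F_n^\sigma|^2$, where $F_n^\sigma(s,t)=\sum_{k=0}^{n-1}e_k(s)e_{\sigma(k)}(t)$ as in \cite{HW}.

We call a function on $\Gamma\times\Lambda$ \emph{substochastic} if it is nonnegative and its sum over each of the \emph{lines} $\{\eta\}\times\Lambda$ and $\Gamma\times\{\xi\}$ is at most $1$.

\begin{lemma}\label{K}
The function $K$ is substochastic and positive definite, and $K(0,0)=1$.
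\end{lemma}

\begin{proof}
For fixed $\eta$, the sets $\{\gamma:\sigma(\gamma+\eta)-\sigma(\gamma)=\xi\}$ are disjoint as $\xi$ varies. Since $\sigma$ is injective, they are also disjoint for fixed $\xi$ as $\eta$ varies. So $K$ is substochastic. Invariance of $M$ gives
\[
K(\eta_i-\eta_j,\xi_i-\xi_j)=M_\gamma\,\mathbf 1\{\sigma(\gamma+\eta_i)-\xi_i=\sigma(\gamma+\eta_j)-\xi_j\}.
\]
For each $\gamma$, the matrix under the mean is that of an equivalence relation and is therefore positive semidefinite. The last assertion is clear.
\end{proof}

By Bochner's theorem there is a probability measure $\mu$ on $G\times H$ with
\[ K(\eta,\xi)=\int e_\eta(x)\overline{e_\xi(y)}\,d\mu(x,y). \]
Lemma \ref{K} shows that $K(\eta,0)=K(0,\xi)=0$ for $\eta,\xi\ne0$, so both marginals of $\mu$ are Haar measures. Let $Pg$ be the conditional expectation of $g(x)$ given $y$. The operator $P:L_r(G)\to L_r(H)$ is a positive contraction for $1\le r\le\infty$. It preserves constants and integrals, and
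\[ Pe_\eta=\sum_\xi K(\eta,\xi)e_\xi. \]

For the rest of this section we assume that $2<p<\infty$ and
\begin{equation}\label{lower}
\|f\|_p\le c\|Tf\|_p\quad\text{for all trigonometric polynomials $f$ on $G$}.
\end{equation}
We transfer this estimate to $P$ by averaging squares, a device familiar from the theory of embeddings of $L_p$, cf.\ \cite{JMST}.

\begin{lemma}\label{P}
For every nonnegative $g\in L_{p/2}(G)$ we have $\|g\|_{p/2}\le c^2\|Pg\|_{p/2}$.
\end{lemma}

\begin{proof}
Approximating $\sqrt g$ in $L_p$, we may assume that $g=|f|^2$ for a trigonometric polynomial $f=\sum a_\eta e_\eta$. The functions
\[
u_\gamma=|T(e_\gamma f)|^2=\sum_{\eta,\eta'}a_\eta\overline{a_{\eta'}}\,e_{\sigma(\gamma+\eta)-\sigma(\gamma+\eta')}
\]
are uniformly bounded, and
\[
M_\gamma\sprod{u_\gamma}{e_\xi}=\sum_{\eta,\eta'}a_\eta\overline{a_{\eta'}}K(\eta-\eta',\xi)=\sprod{Pg}{e_\xi}.
\]
By density, $M_\gamma\sprod{u_\gamma}h=\sprod{Pg}h$ for all $h\in L_1(H)$. The Hahn-Banach theorem now places $Pg$ in the closed convex hull of the $u_\gamma$ in $L_{p/2}(H)$.

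Consider a convex combination $\sum_jt_ju_{\gamma_j}$. Apply (\ref{lower}) to $\sum_j\sqrt{t_j}\,\zeta_je_{\gamma_j}f$, where the $\zeta_j$ are independent standard complex Gaussian variables. Taking expectations of the $p$-th powers and cancelling $\mathbb E|\zeta_1|^p$, we get
\[ \int_G|f|^p\le c^p\int_H\Big(\sum_jt_ju_{\gamma_j}\Big)^{p/2}. \]
This inequality passes to the closed convex hull.
\end{proof}

\begin{proposition}\label{large}
If {\rm(\ref{lower})} holds, there is an invariant mean $m$ on $\ell_\infty(\Gamma)$ with
\begin{equation}\label{energy}
m_\eta\sum_\xi K(\eta,\xi)^2>0.
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be an open neighborhood of $0$ in $G$, of measure $|U|$. For $x\in G$ put $u=P\mathbf 1_{U+x}$. Then $0\le u\le1$ and $\int u=|U|$, while Lemma \ref{P} gives $\int u^{p/2}\ge c^{-p}|U|$. Choose $\epsilon>0$ with $\epsilon^{p/2-1}=c^{-p}/2$. Distinguishing the cases $u\le\epsilon$ and $u>\epsilon$, we see that
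\[ u^{p/2}\le\epsilon^{p/2-1}u+u^2/\epsilon. \]
Hence $\|P\mathbf 1_{U+x}\|_2^2\ge\delta|U|$ with $\delta=\epsilon c^{-p}/2$. We insert the expansion
\[ \mathbf 1_{U+x}=\sum_\eta\widehat{\mathbf 1_U}(\eta)\overline{e_\eta(x)}e_\eta \]
and integrate over $x$. By orthogonality,
\[
\sum_\eta\omega_U(\eta)\sum_\xi K(\eta,\xi)^2\ge\delta,\qquad\text{where }\ \omega_U(\eta)=|\widehat{\mathbf 1_U}(\eta)|^2/|U|.
\]
Each $\omega_U$ is a probability on $\Gamma$. The Cauchy-Schwarz inequality and Parseval's equality give, for $\gamma\in\Gamma$,
\[
\sum_\eta|\omega_U(\eta-\gamma)-\omega_U(\eta)|\le\frac{2\|(e_\gamma-1)\mathbf 1_U\|_2}{\|\mathbf 1_U\|_2}\le2\sup_U|e_\gamma-1|.
\]
The right hand side tends to $0$ as $U$ shrinks to $0$. So any weak$^*$ cluster point $m$ of the net $(\omega_U)$ is an invariant mean satisfying (\ref{energy}).
\end{proof}

\section{The combinatorial problem}

We now have to find algebraic structure in $K$. The idea of producing an approximate group as a set of almost periods is taken from \cite{Sa0,CS,Hr}. Related results on the sets where a positive definite function is close to its maximum occur in diffraction theory \cite{LS}. In our situation the relevant values of $K$ may be small and the mean is only finitely additive. We handle both points by an extremal argument in Hilbert space.

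\begin{theorem}\label{comb}
Let $K$ be a substochastic positive definite function on $\Gamma\times\Lambda$ with $K(0,0)=1$ which satisfies {\rm(\ref{energy})} for an invariant mean $m$. Then there is an almost additive map $\Gamma\to\Lambda$ with finite fibers.
\end{theorem}

\begin{proof}
Put $Z=\Gamma\times\Lambda$. Call $X\subseteq Z$ \emph{thin} if its intersections with all lines have uniformly bounded finite cardinality. Subsets, translates and finite unions of thin sets are thin. If $\psi$ is substochastic and $s>0$, then $\{\psi\ge s\}$ is thin. For real functions $\psi$ on $Z$ with $\sup_\eta\sum_\xi|\psi(\eta,\xi)|<\infty$, put
\[ I(\psi)=m_\eta\sum_\xi\psi(\eta,\xi). \]
This functional is linear, positive and translation invariant. We have $I(K)\le1$ and $I(K^2)>0$. For thin $X$ we write $\nu(X)=I(\mathbf 1_X)$.

Since $K$ is real and positive definite, there are an orthogonal representation $(R_z)_{z\in Z}$ on a real Hilbert space and a unit vector $v$ with $K(z)=\sprod{R_zv}v$. Let $C$ be the closed convex hull of the orbit of $v$. Then
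\begin{equation}\label{coeff}
z\mapsto\sprod{R_zu}{u'}\quad\text{is substochastic for all }u,u'\in C,
\end{equation}
because this function is a pointwise limit of convex combinations of translates of $K$. For thin $X$ with $\nu(X)>0$, define the vector $v_X$ by
\[
\sprod{v_X}h=\frac1{\nu(X)}\,I\big(z\mapsto\mathbf 1_X(z)\sprod{R_zv}h\big)\quad\text{for all }h.
\]
Then $v_X\in C$ by the Hahn-Banach theorem, and $R_zv_X=v_{X+z}$.

\smallskip\noindent\emph{Step 1: a set on which all averages are close.}
Let $\beta\le1$ be the supremum of $\|v_X\|$ over all thin $X$ with $\nu(X)>0$. Such sets exist and $\beta>0$. Indeed, if $0<s<I(K^2)$ and $X=\{K\ge s\}$, then $K^2\le sK+\mathbf 1_X$ shows that $\nu(X)>0$, and $\sprod{v_X}v\ge s$.

Put $\epsilon=\beta^2/10$. Choose $X$ such that $u=v_X$ satisfies $\|u\|^2>\beta^2-\epsilon^2/2$, and let
\[ Y=\{z\in Z:\sprod{R_zv}u\ge\beta^2-\epsilon^2/2\}. \]
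This set is thin by (\ref{coeff}). Also $\nu(Y)>0$, since otherwise the definition of $v_X$ would give $\sprod{v_X}u\le\beta^2-\epsilon^2/2$. For every $Y'\subseteq Y$ with $\nu(Y')>0$ we have
\begin{equation}\label{close}
\|v_{Y'}-u\|^2\le2\beta^2-2\sprod{v_{Y'}}u\le\epsilon^2.
\end{equation}

\smallskip\noindent\emph{Step 2: almost periods.}
The set
\[ D=\{d\in Z:\nu(Y\cap(Y-d))>0\} \]
is symmetric and contains $0$. Write $kD$ for its $k$-fold sumset. If $d\in D$, then (\ref{close}) applies both to $Y'=Y\cap(Y-d)$ and to $Y'+d$. Therefore
\[ \|R_du-u\|\le\|R_d(u-v_{Y'})\|+\|v_{Y'+d}-u\|\le2\epsilon. \]
For $z\in6D$ it follows that $\|R_zu-u\|\le12\epsilon$, whence
\[
\sprod{R_zu}u=\|u\|^2-\tfrac12\|R_zu-u\|^2\ge\beta^2-\tfrac12\epsilon^2-72\epsilon^2\ge\beta^2/4.
\]
By (\ref{coeff}), the set $6D$ is thin. So are its subsets $D$ and $2D$.

\smallskip\noindent\emph{Step 3: there are many almost periods.}
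For $a\in Y$, the definition of $Y$ and (\ref{close}) give
\[
\frac{I(\mathbf 1_{Y-a}K)}{\nu(Y)}=\sprod{v_Y}{R_av}\ge\beta^2-\tfrac12\epsilon^2-\epsilon\ge\beta^2/2.
\]
Suppose that $a_1,\dots,a_n\in Y$ and $a_i-a_j\notin D$ for $i\ne j$. The pairwise intersections of the sets $Y-a_i$ are then $\nu$-null, so
\[ n\beta^2\nu(Y)/2\le\sum_iI(\mathbf 1_{Y-a_i}K)\le I(K)\le1. \]
We may therefore take $n$ maximal. Then the sets $a_i+D$ cover $Y$, which proves $\nu(D)>0$.

\smallskip\noindent\emph{Step 4: the map.}
Let $D_1$ be the projection of $D$ to $\Gamma$. Since $D$ is thin and $\nu(D)>0$, we have $m(\mathbf 1_{D_1})>0$. Hence there is a finite set $F\subseteq\Gamma$ such that the translates $\eta+D_1$, $\eta\in F$, form a maximal disjoint family. By maximality $\Gamma=F+D_1-D_1$. For each $\gamma\in\Gamma$ we can thus choose $\tau(\gamma)\in\Lambda$ with
\[ (\gamma,\tau(\gamma))\in(F\times\{0\})+2D. \]
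The set on the right is thin, so $\tau$ has finite fibers. Finally,
\[
\big(0,\tau(\gamma+\eta)-\tau(\gamma)-\tau(\eta)\big)\in\big((F-F-F)\times\{0\}\big)+6D.
\]
This set is thin as well, and so it has only finitely many points on the line $\{0\}\times\Lambda$.
\end{proof}

We arrive at the necessity part of the main result. Only one of the two inequalities in the definition of equivalence is needed.

\begin{theorem}\label{nec}
Let $\sigma:\Gamma\to\Lambda$ be injective. Suppose that, for all trigonometric polynomials $f$, either $\|f\|_p\le c\|Tf\|_p$ with a fixed $p\in(2,\infty)$, or $\|Tf\|_p\le c\|f\|_p$ with a fixed $p\in[1,2)$. Then $G$ is a local quotient of $H$.
\end{theorem}

\begin{proof}
For $p>2$, Lemma \ref{K} and Proposition \ref{large} supply the hypotheses of Theorem \ref{comb}. Lemma \ref{almost} and Proposition \ref{local} then give the conclusion. For $p<2$, interpolation with $L_2$ allows us to assume $p>1$. If $p'$ is the conjugate exponent, then
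\[ |\sprod fg|=|\sprod{Tf}{Tg}|\le c\|Tf\|_{p'}\|g\|_p \]
for all trigonometric polynomials $f,g$. So (\ref{lower}) holds with $p'$ in place of $p$.
\end{proof}

\section{Construction of equivalences}

In this section $1<p<\infty$. We denote by $M_p(\Gamma)$ the algebra of Fourier multipliers on $L_p(G)$, with the operator norm. Characters of $\Gamma$ and indicator functions of cosets of subgroups have norm one in $M_p(\Gamma)$.

\subsection{Splitting off a finitely generated subgroup}

\begin{lemma}\label{crit}
Let $\sigma:\Gamma\to\Lambda$ be a bijection. Suppose that $\|\chi\circ\sigma\|_{M_p(\Gamma)}\le c$ for all characters $\chi$ of $\Lambda$, and $\|\chi\circ\sigma^{-1}\|_{M_p(\Lambda)}\le c$ for all characters $\chi$ of $\Gamma$. Then $\Gamma\sim_p\Lambda$ by means of $\sigma$.
\end{lemma}

\begin{proof}
For $f=\sum a_\gamma e_\gamma$ put $F(x,y)=\sum a_\gamma e_\gamma(x)e_{\sigma(\gamma)}(y)$. The first hypothesis, used for the characters given by $y$ and $-y$, yields $c^{-1}\|f\|_p\le\|F(\cdot,y)\|_p\le c\|f\|_p$. The second compares $\|F(x,\cdot)\|_p$ with $\|Tf\|_p$ in the same way. Now apply Fubini's theorem.
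\end{proof}

The next lemma is a standard consequence of the transference principle \cite{CW}: if $R$ is an invertible isometry of an $L_p$-space and $(b_k)$ is finitely supported, then $\|\sum b_kR^k\|$ is at most the norm of convolution with $(b_k)$ on $\ell_p(\Z)$. For $s\in\R/\Z$, let $\{s\}$ be its representative in $[0,1)$.

\begin{lemma}\label{frac}
For every homomorphism $\theta:\Gamma\to\R/\Z$ and every $t\in\R$, the function $\gamma\mapsto\exp(2\pi it\{\theta(\gamma)\})$ belongs to $M_p(\Gamma)$, with a bound depending only on $p$.
\end{lemma}

\begin{proof}
Adding an integer to $t$ multiplies the function by a character, so we may assume $0<|t|\le1/2$. The Fourier coefficients of $s\mapsto\exp(2\pi it\{s\})$ are
\[ b_k=\frac{e^{2\pi it}-1}{2\pi i(t-k)}. \]
Here $|b_0|\le1$, and $1/(t-k)=-1/k+O(k^{-2})$ for $k\ne0$, uniformly in $t$. Since the discrete Hilbert transform is bounded on $\ell_p(\Z)$, so is convolution with $(b_k)$, uniformly in $t$. The same bound holds for $b_k^N=(1-|k|/N)_+b_k$, which is an average of modulations of $(b_k)$.

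Take $x\in G$ with $e_\gamma(x)=e^{2\pi i\theta(\gamma)}$ for all $\gamma$. By transference, the operators $f\mapsto\sum_kb_k^Nf(\cdot+kx)$ obey this bound on $L_p(G)$. By Fej\'er's theorem their symbols converge pointwise to the required function, except on $\ker\theta$, where the limit is $(1+e^{2\pi it})/2$. Adding a multiple of $\mathbf 1_{\ker\theta}$ of norm at most one corrects this.
\end{proof}

\begin{proposition}\label{split}
If $\Gamma_0$ is a finitely generated subgroup of $\Gamma$, then $\Gamma\sim_p\Gamma_0\times(\Gamma/\Gamma_0)$.
\end{proposition}

\begin{proof}
By Fubini's theorem, $\sim_p$ is preserved under products with a fixed group. By induction on the number of cyclic summands, we may therefore assume that $\Gamma_0\cong\Z/n\Z$ with generator $\gamma_0$, where $n=0$ is allowed.

Choose a homomorphism $h:\Gamma\to\R/n\Z$ with $h(\gamma_0)=1$, and let $\theta:\Gamma\to\R/\Z$ be its reduction modulo $1$. Note that $\theta$ factors through $\Gamma/\Gamma_0$. Put
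\[ k(\gamma)=h(\gamma)-\{\theta(\gamma)\}\in\Z/n\Z. \]
Since $k(\gamma+\gamma_0)=k(\gamma)+1$, the map $\sigma(\gamma)=(k(\gamma),\gamma+\Gamma_0)$ is a bijection of $\Gamma$ onto $\Gamma'=(\Z/n\Z)\times(\Gamma/\Gamma_0)$. For real $t$ with $nt\in\Z$ and a character $\chi$ of $\Gamma/\Gamma_0$ we have
\[
e^{2\pi ith(\gamma)}\chi(\gamma+\Gamma_0)=e^{2\pi it\{\theta(\gamma)\}}\cdot\big(e^{2\pi itk(\gamma)}\chi(\gamma+\Gamma_0)\big).
\]
As $t$ and $\chi$ vary, the left hand side runs through all characters of $\Gamma$. The expression in parentheses runs through all characters of $\Gamma'$, composed with $\sigma$. By Lemma \ref{frac}, the remaining factor and its reciprocal are uniformly bounded multipliers both on $\Gamma$ and on $\Gamma'$. So Lemma \ref{crit} applies.
\end{proof}

\subsection{Absorbing a finite factor}

For $A\subseteq\Gamma$ and $B\subseteq\Lambda$, let $A\sqcup B$ denote the system of all vectors $(e_\gamma,0)$, $\gamma\in A$, and $(0,e_\lambda)$, $\lambda\in B$, in $L_p(G)\oplus L_p(H)$. We extend $\sim_p$ to finite sums of this kind. A set $A\subseteq\Gamma$ is \emph{complemented} if $\mathbf 1_A\in M_p(\Gamma)$. In that case $\Gamma\sim_pA\sqcup(\Gamma\setminus A)$. For a finite group $F$, decomposition into cosets shows that $F\times\Gamma$ is equivalent to the sum of $\#F$ copies of $\Gamma$.

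We need two martingale inequalities. Let $E_0,E_1,\dots$ be the conditional expectations of an increasing sequence of $\sigma$-algebras, and put $d_0=E_0$ and $d_n=E_n-E_{n-1}$. Burkholder's inequality \cite{Bu} says that
\[ \|f\|_p\approx\Big\|\Big(\sum_n|d_nf|^2\Big)^{1/2}\Big\|_p \]
whenever $f=E_Nf$ for some $N$. Here $\approx$ means equality up to factors depending only on $p$. Stein's inequality \cite[Ch.~IV]{St} says that, for arbitrary indices $n_j$,
\[
\Big\|\Big(\sum_j|E_{n_j}f_j|^2\Big)^{1/2}\Big\|_p\le c_p\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.
\]

\begin{proposition}\label{square}
If $\Gamma$ is infinite, then $\Gamma\sim_p\Gamma\sqcup\Gamma$. Consequently, $\Gamma\sim_pF\times\Gamma$ for every finite abelian group $F$.
\end{proposition}

\begin{proof}
If $\Gamma$ has an element of infinite order, then $\Gamma\sim_p\Z\times\Gamma'$ for some $\Gamma'$ by Proposition \ref{split}. The same proposition, applied to $2\Z\subseteq\Z$, gives $\Z\sim_p\Z\times(\Z/2\Z)$. Hence $\Gamma\sim_p(\Z/2\Z)\times\Gamma$, as required.

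Now let $\Gamma$ be a torsion group. It has a countably infinite quotient: embed a countably infinite subgroup into a countable divisible group, extend this map to a homomorphism on $\Gamma$, and take the range. This quotient is an increasing union of finite subgroups. Thus $\Gamma$ is the union of a strictly increasing sequence of subgroups $\Gamma_0\subset\Gamma_1\subset\cdots$. The multipliers $\mathbf 1_{\Gamma_n}$ are conditional expectations $E_n$, and $d_n$ projects onto the functions with spectrum in $\Delta_n=\Gamma_n\setminus\Gamma_{n-1}$, where $\Delta_0=\Gamma_0$.

Pick $\gamma_j\in\Delta_j$. For $n,k\ge0$ let $j(n,k)=2^n(2k+1)$. These indices are distinct, and $j(n,k)>n$. Hence $\gamma_{j(n,k)}+\Delta_n\subseteq\Delta_{j(n,k)}$. Put
\[ S=\bigcup_{n,k\ge0}(\gamma_{j(n,k)}+\Delta_n). \]
For finitely many trigonometric polynomials $f_{n,k}$ with spectrum in $\Delta_n$, Burkholder's inequality gives
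\begin{equation}\label{sq}
\Big\|\sum_{n,k}e_{\gamma_{j(n,k)}}f_{n,k}\Big\|_p\approx\Big\|\Big(\sum_{n,k}|f_{n,k}|^2\Big)^{1/2}\Big\|_p.
\end{equation}
On the right we separate the terms with $k=0$ from those with $k\ge1$. The former give a copy of $\Gamma$, again by Burkholder's inequality. The latter give a copy of $S$ after a shift of $k$. So $S\sim_p\Gamma\sqcup S$.

The projection of a trigonometric polynomial $f$ onto $S$ has the form appearing on the left of (\ref{sq}), with
\[ f_{n,k}=d_n\big(\overline{e_{\gamma_{j(n,k)}}}\;d_{j(n,k)}f\big). \]
By (\ref{sq}) and the inequalities of Stein and Burkholder, its norm is at most a constant times $\|f\|_p$. Thus $S$ is complemented, and
\[
\Gamma\sim_pS\sqcup(\Gamma\setminus S)\sim_p\Gamma\sqcup S\sqcup(\Gamma\setminus S)\sim_p\Gamma\sqcup\Gamma.\qedhere
\]
\end{proof}

\subsection{The classification}

\begin{theorem}\label{sub}
Let $G$ and $H$ be infinite compact abelian groups, $1<p<\infty$ and $p\ne2$. The following are equivalent.
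\begin{itemize}
\item[\rm(i)] $\Gamma\sim_pB$ for some subset $B$ of $\Lambda$.
\item[\rm(ii)] $\Gamma\sim_pB$ for some complemented subset $B$ of $\Lambda$.
\item[\rm(iii)] $G$ is a local quotient of $H$.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{nec}. Assume (iii) and take $\Gamma_0$ and $\Lambda_0$ as in (Q). Write $\Gamma_0=F\times\Z^a$ with $F$ finite. Propositions \ref{split} and \ref{square} give
\[
\Gamma\sim_p\Z^a\times(\Gamma/\Gamma_0)\qquad\text{and}\qquad\Lambda\sim_p\Lambda_0\times(\Lambda/\Lambda_0).
\]
The first product is isomorphic to a subgroup of the second. A subgroup is complemented, and as a subsystem it is isometrically equivalent to the character system of its own dual. Its image in $\Lambda$ under the second equivalence is the required set $B$.
\end{proof}

\begin{theorem}\label{main}
Let $G$ and $H$ be infinite compact abelian groups, $1<p<\infty$ and $p\ne2$. The following are equivalent.
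\begin{itemize}
\item[\rm(i)] $\Gamma\sim_p\Lambda$.
\item[\rm(ii)] Each of $G$ and $H$ is a local quotient of the other.
\item[\rm(iii)] The convolution algebras $L_p(G)$ and $L_p(H)$ are isomorphic as complex algebras.
\item[\rm(iv)] $M_p(\Gamma)$ and $M_p(\Lambda)$ are isomorphic as complex algebras.
\end{itemize}
In this case, a single bijection $\Gamma\to\Lambda$ can be chosen which is an equivalence for all exponents in $(1,\infty)$.
\end{theorem}

\begin{proof}
By Theorem \ref{sub}, (i) implies (ii). For the converse we use Pe{\l}czy\'nski's decomposition method. Take a complemented $B\subseteq\Lambda$ with $B\sim_p\Gamma$. By Proposition \ref{square},
\[
\Lambda\sim_p\Gamma\sqcup(\Lambda\setminus B)\sim_p\Gamma\sqcup\Gamma\sqcup(\Lambda\setminus B)\sim_p\Gamma\sqcup\Lambda.
\]
By symmetry also $\Gamma\sim_p\Gamma\sqcup\Lambda$, and (i) follows. None of the bijections used in this construction depends on $p$.

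If $\sigma$ is an equivalence, then $T$ and $\psi\mapsto\psi\circ\sigma^{-1}$ give the isomorphisms in (iii) and (iv). For the converse implications, recall that an isomorphism between semisimple commutative Banach algebras is automatically continuous. It also matches their minimal idempotents. In $L_p(G)$ these are the functions $e_\gamma$, so (iii) implies (i). In $M_p(\Gamma)$ they are the functions $\mathbf 1_{\{\gamma\}}$. An isomorphism as in (iv) thus determines a bijection $\sigma$. The identity $\psi\mathbf 1_{\{\gamma\}}=\psi(\gamma)\mathbf 1_{\{\gamma\}}$ shows that the isomorphism is $\psi\mapsto\psi\circ\sigma^{-1}$. Since this map and its inverse are bounded, Lemma \ref{crit} gives (i).
\end{proof}

\section{Application to concrete groups}

From now on $G$ and $H$ are infinite, $1<p<\infty$ and $p\ne2$.

\subsection{Trigonometric and Walsh systems}

\begin{corollary}\label{tori}
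Let $d,d'\ge1$.
\begin{itemize}
\item[\rm(a)] The trigonometric system in $d$ variables is equivalent in $L_p$ to a rearranged subsystem of the one in $d'$ variables if and only if $d\le d'$. In particular, $\Z^d\sim_p\Z^{d'}$ only if $d=d'$.
\item[\rm(b)] $\Gamma\sim_p\Z^d$ if and only if $G$ is the product of $\T^d$ and a finite group.
\item[\rm(c)] The characters of $G$ are equivalent in $L_p$ to a rearrangement of the Walsh system if and only if $\Gamma$ is countable and $\{2\gamma:\gamma\in\Gamma\}$ is finite.
\end{itemize}
\end{corollary}

\begin{proof}
Condition (Q) implies that $\rank\Gamma\le\rank\Lambda$, and that $\Gamma$ is finitely generated if $\Lambda$ is. For finitely generated groups it reduces to the inequality of ranks. This gives (a) and (b).

The Walsh functions form a countably infinite group $\Lambda$ of exponent $2$. If (Q) holds, then $\Gamma_0$ is finite and $\Gamma/\Gamma_0$ is countable of exponent $2$. Conversely, if $\Gamma$ is countable and $\Gamma_0=\{2\gamma:\gamma\in\Gamma\}$ is finite, then $\Gamma/\Gamma_0\cong\Lambda$. So (Q) holds in both directions.
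\end{proof}

\begin{remark}
Part (b) contains the non-equivalence theorem of \cite{Sa}. The half system used in \cite{HW} is covered too. Indeed, $\Z\sim_p\N_0\sqcup\N_0\sim_p\N_0$ by the boundedness of the Riesz projection and separation of even and odd frequencies. Hence $\N_0^d\sim_p\Z^d$, and the monomials in the Hardy spaces $H_p$ of polydiscs of different dimensions are not equivalent in any order.
\end{remark}

\subsection{Groups of finite dimension}

Let $G$ be metrizable and of finite dimension. This means that $\Gamma$ is countable and $\dim G=\rank\Gamma<\infty$. Fix a finitely generated subgroup $\Gamma_0$ of full rank, and consider the torsion group $A=\Gamma/\Gamma_0$. For a prime $q$, let $A_q$ be its $q$-primary component. For countable ordinals $\alpha$, define $q^\alpha A_q$ by $q^0A_q=A_q$, by $q^{\alpha+1}A_q=q(q^\alpha A_q)$, and by intersections at limit ordinals. The \emph{socle} of a $q$-group is the subgroup of elements annihilated by $q$. Let
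\[ r_\Gamma(q,\alpha)\in\{0,1,\dots,\infty\} \]
be the dimension over $\Z/q\Z$ of the socle of $q^\alpha A_q$. It is nonincreasing in $\alpha$. Its minimum is the dimension of the socle of the maximal divisible subgroup of $A_q$.

We use the embedding theorem of Barwise and Eklof \cite{BE}: a countable abelian $q$-group $C$ embeds into a countable abelian $q$-group $C'$ if and only if, for every countable ordinal $\alpha$, the dimension of the socle of $q^\alpha C$ is at most that of $q^\alpha C'$.

\begin{theorem}\label{inv}
Let $G$ and $H$ be metrizable and of finite dimension. Then $\Gamma\sim_p\Lambda$ if and only if
\begin{itemize}
\item[\rm(a)] $\dim G=\dim H$,
\item[\rm(b)] $r_\Gamma(q,\cdot)=r_\Lambda(q,\cdot)$ for all but finitely many primes $q$, and
\item[\rm(c)] for every prime $q$, the functions $r_\Gamma(q,\cdot)$ and $r_\Lambda(q,\cdot)$ are infinite at the same ordinals and have the same minimum.
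\end{itemize}
\end{theorem}

\begin{proof}
Let $A=\Gamma/\Gamma_0$ and $B=\Lambda/\Lambda_0$ be the torsion groups defining the invariants. We first check that (b) and (c) are unaffected if $A$ or $B$ is divided by a finite subgroup. Only finitely many primary components change. For a finite subgroup $F$ of $A_q$, transfinite induction gives
\begin{equation}\label{nice}
q^\alpha(A_q/F)=(q^\alpha A_q+F)/F.
\end{equation}
At limit ordinals one uses that a decreasing chain of nonempty subsets of a finite coset has nonempty intersection. A $q$-group has finite socle if and only if its quotient by a finite subgroup does. Moreover, a divisible $q$-group is isomorphic to each such quotient. This proves the claim.

Suppose that $\Gamma\sim_p\Lambda$. Then (Q) holds in both directions, which gives (a). Take an embedding $\Gamma/\Gamma_1\to\Lambda/\Lambda_1$ with $\Gamma_1$ and $\Lambda_1$ finitely generated. Choose a finitely generated $\Lambda_2\supseteq\Lambda_0+\Lambda_1$ such that $\Lambda_2/\Lambda_1$ contains the image of $\Gamma_0$. The preimage $\Gamma_2\subseteq\Gamma$ of $\Lambda_2/\Lambda_1$ is finitely generated and contains $\Gamma_0$, and $\Gamma/\Gamma_2$ embeds into $\Lambda/\Lambda_2$. These two groups are quotients of $A$ and $B$ by finite subgroups. An embedding cannot decrease the socle dimensions. Together with the symmetric argument, this yields (b) and (c).

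Conversely, assume (a), (b) and (c). Let $q$ be one of the finitely many primes with $r_\Gamma(q,\cdot)\ne r_\Lambda(q,\cdot)$. By (c) there is a common first ordinal $\alpha$ at which these functions are finite. Having finite socle, $q^\alpha A_q$ is the direct sum of a divisible group and a finite group. Divide $A_q$ by this finite group, and treat $B_q$ in the same way. By (\ref{nice}), both new functions are infinite below $\alpha$ and equal to their common minimum from $\alpha$ on.

We thus obtain quotients of $A$ and $B$ by finite subgroups whose invariants agree for all $q$ and $\alpha$. By the Barwise-Eklof theorem each embeds into the other. They are quotients of $\Gamma$ and $\Lambda$ by finitely generated subgroups of equal rank, so (Q) holds in both directions.
\end{proof}

The \emph{Vilenkin system} of a sequence of integers $m_k\ge2$ is the character system of $\prod_{k=0}^\infty\Z/m_k\Z$. For a prime power $s>1$, let $N(s)\in\{0,1,\dots,\infty\}$ be the number of $k$ for which $s$ divides $m_k$. The sequence need not be bounded.

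\begin{corollary}
Two Vilenkin systems with counting functions $N$ and $N'$ are equivalent in $L_p$ after a rearrangement if and only if
\[ \sum_s|N(s)-N'(s)|<\infty, \]
where $s$ runs through the prime powers and $\infty-\infty=0$.
\end{corollary}

\begin{proof}
With $\Gamma_0=\{0\}$ we have $r_\Gamma(q,j)=N(q^{j+1})$ for finite $j$, and $r_\Gamma(q,\alpha)=0$ for infinite $\alpha$. If $N(q^j)$ is finite for some $j$, then it vanishes for all large $j$. Hence (b) and (c) of Theorem \ref{inv} amount to the convergence of the sum.
\end{proof}

\begin{example}
The dyadic solenoid is connected, with dual group $\Z[\frac12]$. The product of $\T$ and the group of $2$-adic integers has uncountably many components, and its dual group is $\Z\times(\Z[\frac12]/\Z)$. By Proposition \ref{split} their character systems are equivalent in $L_p$. The equivalence sends a dyadic rational to its integer part and its class modulo $1$. On the other hand, Theorem \ref{inv} shows that the characters of the solenoid, the characters of the $2$-adic integers, the Walsh system and the trigonometric system are pairwise non-equivalent in every order.
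\end{example}

\noindent{\bf Final remarks:} {\bf 1.} For $p=1$, condition (ii) of Theorem \ref{main} is still necessary by Theorem \ref{nec}, but it is not sufficient. By Cohen's theorem \cite{Co}, an equivalence in $L_1$ agrees with an affine map on each set of a finite partition. Such a map from the torsion group $\Z[\frac12]/\Z$ into $\Z[\frac12]$ has finite range. So the two systems at the beginning of the example are not equivalent in $L_1$.

{\bf 2.} The proof of necessity is qualitative, as one should expect from the comparison of $\Z^2$ and $\Z$ in the introduction. Where finite subsystems already differ, it gives no rate of growth for the equivalence constants. In particular, it does not address the extremal conjectures at the end of \cite{HW}.

\end{document}
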